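\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}_\perp}
\newcommand{\Qp}{\mathbb{Q}_\perp}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{{\scriptscriptstyle\parallel}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wto}{\rightharpoonup}

\title[A short proof of the RMHD limit]{A short proof of the reduced magnetohydrodynamic limit for anisotropic weak solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Besse and Cheverry obtained reduced magnetohydrodynamics as a singular limit of weak solutions of the compressible equations, by filtering the fast waves with a unitary group. We give a short proof which treats the torus and the whole space together. It uses the energy inequality, Ascoli's theorem and one integration by parts in time, the latter being a quantitative form of the local method of Lions and Masmoudi. The whole space theorem is recovered in full. The periodic theorem needs a correction, because a sound wave travelling along the guide field can survive. We identify the periodic limit for all data, and we recover the original statement under a condition on the data which is necessary and sufficient.
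\end{abstract}

\maketitle

{\small\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

Reduced magnetohydrodynamics (RMHD) describes the slow motion of a plasma in a strong guide field, when variations along the field are much gentler than variations across it. The model comes from tokamak theory \cite{KP74,Str76}. Besse and Cheverry \cite{BC} derived it from global weak solutions of compressible magnetohydrodynamics with unprepared data.\footnote{Statement numbers, and the correction made below, refer to the arXiv version of \cite{BC} of June 2025. We have not compared that version with the journal text.} This note reaches their conclusions by an elementary route, and corrects one of them.

\subsection{The penalized system}
Let $\Omega$ be $\T^3=(\R/2\pi\Z)^3$ or $\R^3$. Points and vectors are split as $x=(x_\perp,x_\pa)$, with two perpendicular components and one component along $e_\pa=(0,0,1)$. Put $\nabla_\e=(\nabla_\perp,\e\partial_\pa)$. Tensors are differentiated according to $(\nabla\cdot(u\otimes v))_i=\sum_j\partial_j(u_iv_j)$. The density $\rho^\e$, the velocity $v^\e$ and the magnetic perturbation $B^\e$ satisfy
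\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\partial_t\rho^\e+\nabla_\e\cdot(\rho^\e v^\e)=0,\\
&\partial_t(\rho^\e v^\e)+\nabla_\e\cdot(\rho^\e v^\e\otimes v^\e)+\frac{a}{\e^2}\nabla_\e(\rho^\e)^\gamma
 +\frac1\e(e_\pa+\e B^\e)\times(\nabla_\e\times B^\e)\\
&\hspace{6cm}=\Delta^\e_\mu v^\e+\lambda^\e\nabla_\e(\nabla_\e\cdot v^\e),\\
&\partial_tB^\e+\frac1\e\nabla_\e\times\big((e_\pa+\e B^\e)\times v^\e\big)=\Delta^\e_\eta B^\e,
\qquad \nabla_\e\cdot B^\e=0.
\end{aligned}\right.
\end{equation}
Here $a>0$, $\gamma>3/2$, $\Delta_\mu^\e=\mu_\perp^\e\Delta_\perp+\mu_\pa^\e\partial_\pa^2$ and $\Delta_\eta^\e=\eta_\perp^\e\Delta_\perp+\eta_\pa^\e\partial_\pa^2$. As $\e\to0$, the coefficients $\mu_\perp^\e,\mu_\pa^\e,\eta_\perp^\e,\eta_\pa^\e,\lambda^\e$ have positive limits. The limit coefficients and operators are written without the superscript.

\subsection{The RMHD model}
Set $b=a\gamma$ and $\cc=1+1/b$. The model consists of a closed system for the perpendicular components,
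\begin{equation}\label{perp}
\left\{\begin{aligned}
&\partial_tB_\perp-\partial_\pa v_\perp+\nabla_\perp\cdot(B_\perp\otimes v_\perp-v_\perp\otimes B_\perp)=\Delta_\eta B_\perp,\\
&\partial_tv_\perp-\partial_\pa B_\perp+\nabla_\perp\cdot(v_\perp\otimes v_\perp-B_\perp\otimes B_\perp)+\nabla_\perp\pi=\Delta_\mu v_\perp,\\
&\nabla_\perp\cdot v_\perp=\nabla_\perp\cdot B_\perp=0,
\end{aligned}\right.
\end{equation}
followed by a linear system for the parallel ones,
\begin{equation}\label{par}
\left\{\begin{aligned}
&\cc\,(\partial_t+v_\perp\cdot\nabla_\perp)B_\pa-(\partial_\pa+B_\perp\cdot\nabla_\perp)v_\pa=\Delta_\eta B_\pa,\\
&(\partial_t+v_\perp\cdot\nabla_\perp)v_\pa-(\partial_\pa+B_\perp\cdot\nabla_\perp)B_\pa=\Delta_\mu v_\pa.
\end{aligned}\right.
\end{equation}

\subsection{Global overview}

\subsubsection{Preceding results}
The obstacle is the presence of fast waves, which prevent time compactness of $v_\perp^\e$. For the low Mach number limit of weak solutions, Lions and Masmoudi \cite{LM98} dealt with such waves by the group method of Schochet \cite{Sch94} and Grenier \cite{Gre97}. Desjardins and Grenier \cite{DG99} used dispersion in the whole space, and Hu and Wang \cite{HW09} treated isotropic magnetohydrodynamics.

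The only earlier proof we know for \eqref{mhd} is that of \cite{BC}, which follows \cite{LM98}. On $\T^3$ it extracts a filtered profile and computes its resonances in Fourier series. On $\R^3$ a second argument is needed, with truncations, regularizations in space and time, and oscillatory integrals.

Our treatment of the fast waves comes instead from the local method of Lions and Masmoudi \cite{LM99}. They observed that, by the wave equations themselves, the self-interaction of the waves is a gradient plus a small time derivative. This idea was combined with compactness of the vorticity by Gallagher and Saint-Raymond \cite{GSR06} for rotating fluids. Fanelli, Kwon and Wr\'oblewska-Kami\'nska \cite{FKW} used it for a compressible model with a scalar magnetic field. We also borrow the splitting of the density from \cite{LM98}, and the unknowns $\phi^\e$ and $\sigma^\e$ of Section~\ref{s:proof} from \cite{BC}.

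\subsubsection{The simplifications}
The proof has three steps, none of which depends on the domain.
\begin{itemize}
\item Multiplication by the density fluctuation is bounded from $H^1$ to $H^{-1}$. This one fact bounds the velocity, and removes the density from the momentum and from the convective term.
\item Four combinations of the unknowns have bounded time derivatives. Ascoli's theorem then handles every quadratic term except $(\nabla_\e\cdot v^\e)\,v_\perp^\e$.
\item Against a solenoidal test field, this last term is $O(\e^{1/7})$. We show this by the cancellation of \cite{LM99}, with a frequency cutoff tied to $\e$.
\end{itemize}
Thus we need no wave group, no profile, no resonance analysis, no $L^p$ theory of the Leray projector, and no limit other than $\e\to0$.

\subsubsection{Plan of the work}
Section~\ref{s:results} states the theorems and explains why the periodic one differs from \cite[Theorem~1]{BC}. Section~\ref{s:proof} proves both theorems. Appendix~\ref{s:tools} contains the compactness lemma, with its proof.

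\section{Main results}\label{s:results}

\subsection{Notation}
Function spaces are taken over $\Omega$, and $L^p_TX=L^p(0,T;X)$. On the torus the subscript ``loc'' can be dropped. We put $\kappa=\min\{2,\gamma\}\in(3/2,2]$. The Orlicz space $L_2^\gamma$ is the one in which $f\to0$ means $\int_{|f|\le1}|f|^2+\int_{|f|>1}|f|^\gamma\to0$.

Let $\Qp$ be the Fourier multiplier with symbol $\xi_\perp\otimes\xi_\perp/|\xi_\perp|^2$, taken to be $0$ at $\xi_\perp=0$, and let $\Pp=I-\Qp$. These are orthogonal projections in every $H^s$. Let $f\mapsto\av f$ be the multiplier by the indicator function of $\{\xi_\perp=0\}$. It is the average over $x_\perp$ on $\T^3$, and it is zero on $\R^3$. In both cases, if $f\in H^s$ and $\nabla_\perp f=0$, then $f=\av f$.

\subsection{Weak solutions}\label{ss:weak}
The initial data satisfy $\rho_0^\e\ge0$ and $\nabla_\e\cdot B_0^\e=0$. On $\R^3$, put $\bar\rho^\e=1$. On $\T^3$, let $\bar\rho^\e$ be the mean of $\rho_0^\e$, and assume that $\bar\rho^\e\to1$ and $\int B_0^\e=0$. Define
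\[
\varrho^\e=\frac{\rho^\e-\bar\rho^\e}{\e},\qquad
\Pi^\e(\rho)=\frac{a}{\e^2(\gamma-1)}\big(\rho^\gamma-\gamma(\bar\rho^\e)^{\gamma-1}\rho+(\gamma-1)(\bar\rho^\e)^\gamma\big),
\]
and $E^\e=\int_\Omega\big(\frac12\rho^\e|v^\e|^2+\frac12|B^\e|^2+\Pi^\e(\rho^\e)\big)$. The initial energy $E_0^\e$ is assumed to be bounded by a constant $C_0$.

A \emph{weak solution} has $\rho^\e\ge0$ and $v^\e,B^\e\in L^2_TH^1$ for all $T$. It satisfies \eqref{mhd}, initial terms included, against test functions in $C_c^\infty([0,\infty)\times\Omega)$. For almost every $t$, it also satisfies
\begin{multline}\label{energy}
E^\e(t)+\int_0^t\!\!\int_\Omega\Big(\mu_\perp^\e|\nabla_\perp v^\e|^2+\mu_\pa^\e|\partial_\pa v^\e|^2+\lambda^\e|\nabla_\e\cdot v^\e|^2\\
+\eta_\perp^\e|\nabla_\perp B^\e|^2+\eta_\pa^\e|\partial_\pa B^\e|^2\Big)\le E_0^\e\le C_0.
\end{multline}
All these properties are part of the setting of \cite[Section~2]{BC}. As in the theorems there, a sequence of such solutions is given. Weak solutions of \eqref{perp} and \eqref{par} are defined with the same test functions, except that the equation for $v_\perp$ is tested only against fields with $\nabla_\perp\cdot\psi=0$.

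We shall see that, along a subsequence, there are $v_0,B_0,\varrho_0\in L^2$ with
\begin{equation}\label{data}
\sqrt{\rho_0^\e}\,v_0^\e\wto v_0,\quad B_0^\e\wto B_0\quad\text{in }L^2,\qquad \varrho_0^\e\wto\varrho_0\quad\text{in }\mathcal D'.
\end{equation}
The two theorems share the following convergences, valid for all $T>0$, $s<1$, $1\le p<6$ and $1\le r<\infty$:
\begin{subequations}\label{cv}
\begin{align}
&\rho^\e-1\to0&&\text{in }L_T^\infty(L_2^\gamma\cap L^\gamma_\loc\cap H^{-1/2}),\label{cva}\\
&\varrho^\e\wto\varrho&&\text{weakly-$*$ in }L_T^\infty(L^\kappa_\loc\cap H^{-1/2}),\label{cvb}\\
&(v^\e,B^\e)\wto(v,B)&&\text{weakly in }L_T^2H^1,\label{cvc}\\
&B^\e\wto B&&\text{weakly-$*$ in }L_T^\infty L^2,\label{cvd}\\
&\Qp v_\perp^\e\wto0&&\text{weakly in }L_T^2H^1,\label{cve}\\
&(\Pp v_\perp^\e,v_\pa^\e,B_\perp^\e)\to(v_\perp,v_\pa,B_\perp)&&\text{in }L_T^2(H^s_\loc\cap L^p_\loc),\label{cvf}\\
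&B_\perp^\e\to B_\perp&&\text{in }L_T^rL^2_\loc.\label{cvg}
\end{align}
\end{subequations}
This list implies every convergence stated in \cite[Theorems~1 and~2]{BC}. It also gives strong convergence of $v_\pa^\e$, where \cite{BC} states weak convergence.

\subsection{The periodic case}

\begin{theorem}[Periodic domain]\label{thT}
Let $\Omega=\T^3$ and $\gamma>3/2$, and consider weak solutions as in Subsection~\ref{ss:weak}, with $\e\to0$. Along a subsequence, \eqref{data} and \eqref{cv} hold, with $v,B\in L_T^\infty L^2\cap L_T^2H^1$ for all $T$. The pair $(B_\perp,v_\perp)$ is a weak solution of \eqref{perp} with data $(B_{0\perp},\Pp v_{0\perp})$. Moreover:
\begin{enumerate}
\item The averages $R=\av\varrho$ and $V=\av{v_\pa}$ solve
\begin{equation}\label{sound}
\partial_tR+\partial_\pa V=0,\qquad\partial_tV+b\,\partial_\pa R=\mu_\pa\partial_\pa^2V,
\end{equation}
with data $(\av{\varrho_0},\av{v_{0\pa}})$. One has $b\varrho+B_\pa=bR$, and $(B_\pa,v_\pa-V)$ is a weak solution of \eqref{par} with data
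\[
\big((B_{0\pa}-\varrho_0+\av{\varrho_0})/\cc,\ v_{0\pa}-\av{v_{0\pa}}\big).
\]
\item The relation $b\varrho+B_\pa=0$ holds almost everywhere if and only if
\begin{equation}\label{cond}
\av{\varrho_0}=0\quad\text{and}\quad\partial_\pa\av{v_{0\pa}}=0.
\end{equation}
In that case $(B_\pa,v_\pa)$ is a weak solution of \eqref{par} with data $\big((B_{0\pa}-\varrho_0)/\cc,\ v_{0\pa}\big)$.
\end{enumerate}
\end{theorem}

\begin{remark}[The correction is needed]
Theorem~1 of \cite{BC} asserts the conclusions of (2) without assuming \eqref{cond}. In that form it is false. The data
\[
\rho_0^\e=1+\e\cos x_\pa,\qquad v_0^\e=0,\qquad B_0^\e=0
\]
meet all its hypotheses, and $\av{\varrho_0}=\cos x_\pa$. Hence $b\varrho+B_\pa\ne0$ for any corresponding solutions.

Such solutions exist. For $B^\e=0$, $\rho^\e=\rho(t,x_\pa)$ and $v^\e=\e^{-1}u(t,x_\pa)e_\pa$, system \eqref{mhd} reduces to the one-dimensional barotropic Navier--Stokes system for $(\rho,u)$, with constant viscosity $\mu_\pa^\e+\e^2\lambda^\e$. On $[0,\pi]$, with $u=0$ at both ends, smooth positive initial density and zero initial velocity, that system has a global strong solution \cite{Kaz75}. Extend $\rho$ evenly and $u$ oddly to obtain a periodic solution, which satisfies \eqref{energy}.

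The discrepancy arises in the proof of \cite[Lemma~4]{BC}, where a bound on $\nabla_\perp\phi^\e/\e$ is used as a bound on $\phi^\e/\e$. On the torus this misses the modes $\xi_\perp=0$.
\end{remark}

\subsection{The whole space case}
Here the statement of \cite[Theorem~2]{BC} needs no change.

\begin{theorem}[Whole space]\label{thR}
Let $\Omega=\R^3$ and $\gamma>3/2$, and consider weak solutions as in Subsection~\ref{ss:weak}, with $\e\to0$. Along a subsequence, \eqref{data} and \eqref{cv} hold, with $v,B\in L_T^\infty L^2\cap L_T^2H^1$ for all $T$. One has $b\varrho+B_\pa=0$ almost everywhere, and $(v,B)$ is a weak solution of \eqref{perp}--\eqref{par} with
\[
(B_\perp,v_\perp)_{|t=0}=(B_{0\perp},\Pp v_{0\perp}),\qquad
(B_\pa,v_\pa)_{|t=0}=\big((B_{0\pa}-\varrho_0)/\cc,\ v_{0\pa}\big).
\]
\end{theorem}

\section{Asymptotic analysis in both domains}\label{s:proof}

Fix $T>0$ and take $\e$ small. All bounds are uniform in $\e$. Test functions are smooth with compact support in $[0,T)\times\Omega$, and $\iint$ is the integral over that set. We use the Sobolev embeddings $H^1\subset L^p$ for $2\le p\le6$, $L^\kappa\subset H^{-1/2}$ and $L^1\subset H^{-2}$. Set
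\[
n^\e=\varrho^\e/\bar\rho^\e,\qquad m^\e=\rho^\e v^\e,\qquad d^\e=\nabla_\e\cdot v^\e,
\]
so that $\rho^\e=\bar\rho^\e(1+\e n^\e)$.

\subsection{Compactness of $\rho^\e$ and $\varrho^\e$}
By \eqref{energy}, $\sqrt{\rho^\e}v^\e$ and $B^\e$ are bounded in $L_T^\infty L^2$, $\Pi^\e(\rho^\e)$ is bounded in $L_T^\infty L^1$, and $\nabla v^\e$ and $\nabla B^\e$ are bounded in $L_T^2L^2$. The next lemma supplies the remaining bounds.

\begin{lemma}\label{lem:bounds}
The convergence \eqref{cva} holds. The sequences $n^\e$, $v^\e$, $n^\e v^\e$ and $m^\e$ are bounded in $L_T^\infty(L^2+L^\kappa)$, $L_T^2H^1$, $L_T^2H^{-1}$ and $L_T^\infty H^{-2}$ respectively. Moreover,
\begin{equation}\label{remove}
\begin{aligned}
m^\e&=\bar\rho^\e v^\e+O(\e)&&\text{in }L_T^2H^{-1},\\
\rho^\e v^\e\otimes v^\e&=\bar\rho^\e v^\e\otimes v^\e+O(\e)&&\text{in }L_T^1L^1.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
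We omit the superscript $\e$. Let $h(z)=(1+z)^\gamma-1-\gamma z$ for $z\ge-1$, so that $(\gamma-1)\e^2\,\Pi(\rho)=a\bar\rho^\gamma h(\e n)$. The function $h$ is positive away from $0$, $h''(0)>0$, and $h(z)\sim z^\gamma$ at infinity. Hence $h(z)\gtrsim z^2$ for $|z|\le1$ and $h(z)\gtrsim z^\gamma$ for $z\ge1$. Split $n=n_1+n_2$, with $n_2=n\mathbf 1_{\{\e n>1\}}$. For almost every $t$, and also at $t=0$, we obtain
\begin{equation}\label{split}
\|\e n_1\|_{L^2}^2+\|\e n_2\|_{L^q}^q\le C\e^2,\qquad1\le q\le\gamma.
\end{equation}
The case $q=\kappa$ bounds $n$ in $L_T^\infty(L^2+L^\kappa)$, hence in $L_T^\infty H^{-1/2}$. The case $q=\gamma$, together with $|\e n_1|\le1$, then gives \eqref{cva}.

The conjugate exponent of $\kappa$ satisfies $4\le2\kappa'<6$. By the H\"older and Sobolev inequalities,
\begin{equation}\label{form}
\int_\Omega|n|\,|f|\,|g|\le C\|f\|_{H^1}\|g\|_{H^1}.
\end{equation}
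In particular, for almost every $t$,
\[
\|v\|_{L^2}^2=\frac1{\bar\rho}\int_\Omega\rho|v|^2-\e\int_\Omega n|v|^2\le C+C\e\big(\|v\|_{L^2}^2+\|\nabla v\|_{L^2}^2\big).
\]
Absorbing $C\e\|v\|_{L^2}^2$ on the left bounds $v$ in $L_T^2H^1$. Now \eqref{form} bounds $nv$ in $L_T^2H^{-1}$ and $nv\otimes v$ in $L_T^1L^1$, which gives \eqref{remove}. Finally $|m|\le C(1+\sqrt{\e n_2})\sqrt\rho\,|v|$. By \eqref{split} with $q=1$, $m$ is bounded in $L_T^\infty(L^2+L^1)\subset L_T^\infty H^{-2}$.
\end{proof}

A diagonal extraction gives \eqref{data} and \eqref{cvb}--\eqref{cvd} for all $T$. No further extraction will be made. We have $\varrho_0\in L^2$, because at $t=0$ the part $n_1$ is bounded in $L^2$ and the part $n_2$ is $O(\e)$ in $L^1$.

Since $|\sqrt\rho-1|^2\le|\rho-1|$, we have $\sqrt{\rho^\e}\to1$ in $L_T^\infty L^2_\loc$ and $\sqrt{\rho_0^\e}\to1$ in $L^2_\loc$. Therefore $\sqrt{\rho^\e}v^\e\wto v$ and $m_0^\e\wto v_0$ as distributions. The first of these limits shows that $v\in L_T^\infty L^2$.

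\subsection{Compactness of the slow variables}
Put $b^\e=b(\bar\rho^\e)^\gamma$ and
\begin{gather*}
\phi^\e=b^\e n^\e+B_\pa^\e,\qquad\sigma^\e=B_\pa^\e-n^\e,\\
\pi^\e=(\gamma-1)\Pi^\e(\rho^\e)+\tfrac12|B^\e|^2-\lambda^\e d^\e.
\end{gather*}
The pressure $a(\rho^\e)^\gamma/\e^2$ equals $b^\e n^\e/\e+(\gamma-1)\Pi^\e(\rho^\e)$ plus a constant. Expanding the cross products with $\nabla_\e\cdot B^\e=0$, we rewrite \eqref{mhd} as
\begin{subequations}\label{sys}
\begin{align}
\partial_tn^\e+\tfrac1\e d^\e&=-\nabla_\e\cdot(n^\e v^\e),\label{sysn}\\
\partial_tm^\e+\tfrac1\e\nabla_\e\phi^\e&=\partial_\pa B^\e-\nabla_\e\cdot(\rho^\e v^\e\otimes v^\e-B^\e\otimes B^\e)-\nabla_\e\pi^\e+\Delta_\mu^\e v^\e,\label{sysm}\\
\partial_tB^\e+\tfrac1\e d^\e e_\pa&=\partial_\pa v^\e-\nabla_\e\cdot(B^\e\otimes v^\e-v^\e\otimes B^\e)+\Delta_\eta^\e B^\e.\label{sysB}
\end{align}
\end{subequations}
Each right-hand side is a sum of first derivatives of terms bounded in $L_T^2(L^1+H^{-1})$. It is therefore bounded in $L_T^2H^{-3}$. This has two consequences. First,
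\begin{equation}\label{slow}
\Pp m_\perp^\e,\quad m_\pa^\e,\quad B_\perp^\e,\quad\sigma^\e\qquad\text{are bounded in }H^1(0,T;H^{-3}).
\end{equation}
Indeed $\Pp\nabla_\perp=0$, the parallel component of $\e^{-1}\nabla_\e\phi^\e$ is $\partial_\pa\phi^\e$, and $d^\e/\e$ cancels in the equation for $\sigma^\e$. Second, in $L_T^2H^{-3}$,
\begin{equation}\label{fast}
\e\partial_t\phi^\e+(1+b^\e)d^\e=O(\e),\qquad\e\partial_tm_\perp^\e+\nabla_\perp\phi^\e=O(\e).
\end{equation}
Letting $\e\to0$ in \eqref{fast} and in $\nabla_\e\cdot B^\e=0$, we find
\begin{equation}\label{constraints}
\nabla_\perp\cdot v_\perp=0,\qquad\nabla_\perp(b\varrho+B_\pa)=0,\qquad\nabla_\perp\cdot B_\perp=0.
\end{equation}
Thus $\Pp v_\perp=v_\perp$, and \eqref{cve} holds.

\begin{lemma}\label{lem:strong}
The convergences \eqref{cvf} and \eqref{cvg} hold. In $L_T^2H^{-1}_\loc$, one has
\[
\sigma^\e\to\sigma:=B_\pa-\varrho,\qquad\nabla_\perp\times v_\perp^\e\to\nabla_\perp\times v_\perp,
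\]
where $\nabla_\perp\times u=\partial_1u_2-\partial_2u_1$.
\end{lemma}

\begin{proof}
By \eqref{remove} and \eqref{slow}, Lemma~\ref{lem:ascoli} applies with $\alpha=1$ to
\[
f^\e=(\Pp v_\perp^\e,\,v_\pa^\e,\,B_\perp^\e),\qquad g^\e=(\Pp m_\perp^\e/\bar\rho^\e,\,m_\pa^\e/\bar\rho^\e,\,B_\perp^\e).
\]
With the Sobolev embedding, this gives \eqref{cvf}. Interpolation with the bound of $B^\e$ in $L_T^\infty L^2$ gives \eqref{cvg}. The curl converges because $\nabla_\perp\times v_\perp^\e=\nabla_\perp\times\Pp v_\perp^\e$. For $\sigma^\e$, apply Lemma~\ref{lem:ascoli} with $\alpha=-1/2$ and $f^\e=g^\e=\sigma^\e$.
\end{proof}

By duality, for every test function $\psi$,
\begin{equation}\label{product}
f^\e\to f\text{ in }L_T^2H^{-1}_\loc,\quad g^\e\wto g\text{ in }L_T^2H^1\quad\Longrightarrow\quad\iint f^\e g^\e\psi\to\iint fg\psi.
\end{equation}
So the product of any quantity in Lemma~\ref{lem:strong} with a component of $v^\e$ or $B^\e$ has the expected limit. In what follows, linear terms and initial terms pass to the limit by weak convergence. The part $\e\partial_\pa$ of $\nabla_\e$ on the right of \eqref{sys} contributes $O(\e)$.

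\subsection{Passage to the limit in the perpendicular equations}
In the perpendicular component of \eqref{sysB}, every product contains $B_\perp^\e$ or carries a factor $\e$. Hence \eqref{product} gives the first equation of \eqref{perp}, with datum $B_{0\perp}$. The momentum equation requires one more estimate.

\begin{lemma}\label{lem:waves}
If $\psi$ is an $\R^2$-valued test field with $\nabla_\perp\cdot\psi=0$, then
\[
\Big|\iint d^\e\,v_\perp^\e\cdot\psi\Big|\le C_\psi\,\e^{1/7}.
\]
\end{lemma}

\begin{proof}
We omit the superscript on the unknowns. For $N\ge1$, let $J$ be the Fourier projection onto $\{|\xi|\le N\}$. It is self-adjoint on $L^2$, it commutes with derivatives, and
\[
\|Jf\|_{L^2}\le CN^3\|f\|_{H^{-3}},\qquad\|f-Jf\|_{L^2}\le N^{-1}\|f\|_{H^1}.
\]
The functions $q=J\phi$ and $w=Jm_\perp$ belong to $H^1(0,T;H^k)$ for all $k$, and they are $O(N^3)$ in $C([0,T];L^2)$. By \eqref{fast},
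\[
\e\partial_tq+(1+b^\e)Jd=O(\e N^3),\qquad\e\partial_tw+\nabla_\perp q=O(\e N^3)\qquad\text{in }L_T^2L^2.
\]
Multiply the first equation by $w$, the second by $q$, and add:
\[
\e\partial_t(qw)+\tfrac12\nabla_\perp(q^2)+(1+b^\e)(Jd)\,w=O(\e N^6)\qquad\text{in }L_T^1L^1.
\]
Integrate against $\psi$. The gradient disappears. After an integration by parts in time, the first term is $O(\e N^6)$, boundary term included. By \eqref{remove}, $w=\bar\rho\,Jv_\perp+O(\e N^3)$ in $L_T^2L^2$, and $d$ is bounded in that space. Therefore
\[
\iint(Jd)\,Jv_\perp\cdot\psi=O(\e N^6).
\]
Since $v_\perp$ and $v_\perp\cdot\psi$ are bounded in $L_T^2H^1$, removing the cutoff costs
\begin{multline*}
\iint d\,v_\perp\cdot\psi-\iint(Jd)\,Jv_\perp\cdot\psi\\
=\iint d\,(I-J)(v_\perp\cdot\psi)+\iint(Jd)\,\psi\cdot(I-J)v_\perp=O(N^{-1}).
\end{multline*}
Take $N=\e^{-1/7}$.
\end{proof}

Test the perpendicular component of \eqref{sysm} against such a field $\psi$. The terms in $\phi^\e$ and $\pi^\e$ vanish, and $B_\perp^\e\otimes B_\perp^\e$ converges by \eqref{product}. In view of \eqref{remove}, it remains to prove that
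\begin{equation}\label{conv}
\iint v_\perp^\e\otimes v_\perp^\e:\nabla_\perp\psi\to\iint v_\perp\otimes v_\perp:\nabla_\perp\psi.
\end{equation}
For an $\R^2$-valued field $u\in L_T^2H^1$, we have $(u\cdot\nabla_\perp)u=\frac12\nabla_\perp|u|^2+(\nabla_\perp\times u)(-u_2,u_1)$. Hence
\[
-\iint u\otimes u:\nabla_\perp\psi=\iint(\nabla_\perp\cdot u)\,u\cdot\psi+\iint(\nabla_\perp\times u)(u_1\psi_2-u_2\psi_1).
\]
Take $u=v_\perp^\e$. The first integral on the right tends to $0$ by Lemma~\ref{lem:waves}, since $\nabla_\perp\cdot v_\perp^\e=d^\e-\e\partial_\pa v_\pa^\e$. The second converges by Lemma~\ref{lem:strong} and \eqref{product}. The same identity for $u=v_\perp$, which is divergence free, gives \eqref{conv}.

We obtain the second equation of \eqref{perp}. Its initial term is $\int v_{0\perp}\cdot\psi(0)=\int\Pp v_{0\perp}\cdot\psi(0)$, as required.

\subsection{Passage to the limit in the parallel equations}
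Take the parallel components of \eqref{sysB} and \eqref{sysm}, and subtract \eqref{sysn} from the first:
\begin{align*}
\partial_t\sigma^\e-\partial_\pa v_\pa^\e+\nabla_\e\cdot(\sigma^\e v^\e-v_\pa^\e B^\e)&=\Delta_\eta^\e B_\pa^\e,\\
\partial_tm_\pa^\e+b^\e\partial_\pa n^\e+\nabla_\e\cdot(\rho^\e v_\pa^\e v^\e-B_\pa^\e B^\e)&=\Delta_\mu^\e v_\pa^\e-\e\partial_\pa\pi^\e.
\end{align*}
Every product under $\nabla_\perp$ contains $\sigma^\e$, $v_\pa^\e$ or $B_\perp^\e$. By \eqref{remove} and \eqref{product}, the limit is
\begin{equation}\label{lim}
\left\{\begin{aligned}
&\partial_t\sigma-\partial_\pa v_\pa+\nabla_\perp\cdot(\sigma v_\perp-v_\pa B_\perp)=\Delta_\eta B_\pa,&&\sigma_{|t=0}=B_{0\pa}-\varrho_0,\\
&\partial_tv_\pa+b\,\partial_\pa\varrho+\nabla_\perp\cdot(v_\pa v_\perp-B_\pa B_\perp)=\Delta_\mu v_\pa,&&v_{\pa|t=0}=v_{0\pa}.
\end{aligned}\right.
\end{equation}
Also $b\varrho+B_\pa=\av{b\varrho+B_\pa}$ by \eqref{constraints}. Only at this point do the two domains differ.

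\begin{proof}[End of the proof of Theorem~\ref{thR}]
On $\R^3$ the operator $\av{\cdot}$ is zero. Thus $b\varrho=-B_\pa$ and $\sigma=\cc B_\pa$, and \eqref{lim} is \eqref{par} with the stated data.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thT}]
Averaging $\nabla_\e\cdot B^\e=0$ over $x_\perp$ gives $\partial_\pa\av{B_\pa^\e}=0$. By \eqref{sysB}, $\int B^\e=\int B_0^\e=0$. Hence $\av{B_\pa}=0$, and likewise $\av{B_{0\pa}}=0$. It follows that
\[
b\varrho+B_\pa=bR,\qquad\sigma=\cc B_\pa-R.
\]
Averaging \eqref{lim} over $x_\perp$ gives \eqref{sound} with its data. Subtract these averaged equations from \eqref{lim}. Since $R$ and $V$ do not depend on $x_\perp$, the fields $Rv_\perp$, $Vv_\perp$ and $VB_\perp$ have zero perpendicular divergence. What remains is \eqref{par} for $(B_\pa,v_\pa-V)$, with the data given in (1).

By \eqref{sound}, the Fourier coefficients of $R$ and $V$ in $x_\pa$ satisfy
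\[
R_k'=-ikV_k,\qquad V_k'=-ibkR_k-\mu_\pa k^2V_k.
\]
So $R\equiv0$ if and only if $R_k(0)=kV_k(0)=0$ for all $k\in\Z$, which is \eqref{cond}. In that case $V$ is constant in $t$ and $x$. Adding it back to $v_\pa-V$ does not alter \eqref{par}, and this proves (2).
\end{proof}

\appendix
\section{Toolbox}\label{s:tools}

The following is a standard variant of the Aubin--Lions lemma; compare \cite{Sim87}.

\begin{lemma}\label{lem:ascoli}
Let $\alpha>-3$ and $f^\e\wto f$ in $L_T^2H^\alpha$. Suppose that $f^\e-g^\e\to0$ in $L_T^2H^{-3}$, where $g^\e$ is bounded in $H^1(0,T;H^{-3})$. Then $f^\e\to f$ in $L_T^2H^s_\loc$ for every $s<\alpha$.
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(\Omega)$. The sequence $g^\e$ is bounded in $C^{1/2}([0,T];H^{-3})$. By Rellich's theorem, multiplication by $\chi$ is compact from $H^{-3}$ to $H^{-4}$. By Ascoli's theorem, $\chi g^\e$ is thus relatively compact in $C([0,T];H^{-4})$. Its only possible limit is $\chi f$, so $\chi f^\e\to\chi f$ in $L_T^2H^{-4}$. Interpolate with the bound in $L_T^2H^\alpha$.
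\end{proof}

\end{document}
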